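\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Binom}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GTE}{\mathsf{GTE}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Gpar}{\widehat G_{\mathrm{par}}}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title{Unbiased and Minimax Marketplace Experimentation\\ at Every Market Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-sided platforms commonly test an intervention by randomizing either customers or listings, and competition between the arms biases the difference in means. In the market model of Li, Zhao, Johari and Weintraub, this bias is known to vanish when the ratio $\lambda$ of customers to listings tends to zero (for customer randomization) or to infinity (for listing randomization). We remove it at every $\lambda$, for both experiment types and every treatment allocation. Our estimators use logged applications or consideration sets, and need no knowledge of customer or listing types.

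We then determine the best experiment when preferences are unrestricted. If customers are assigned by fair coins, counting the listings with an \emph{odd} number of applicants from each arm gives an exactly unbiased estimator in every finite market. Under an exact 50--50 split, its worst-case mean squared error with $N$ listings is $(V(\lambda)+o(1))/N$ for an explicit $V(\lambda)\le4$. This is minimax, including the constant. Every other allocation, and listing randomization at any allocation, loses a power of $N$ whatever estimator is used. No design of any kind gains more than a factor of four.
\end{abstract}

\section{Introduction}

A platform that runs an experiment wants to learn the \emph{global treatment effect} ($\GTE$): the change in bookings if everyone received the intervention. It usually randomizes customers ($\CR$) or listings ($\LR$) and compares the booking rates of the two arms. The arms compete in a single market, so this naive comparison is biased, sometimes substantially \cite{blake}.

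Li, Zhao, Johari and Weintraub \cite{li} study this bias in a market where customers consider listings, apply to one of them, and are accepted or rejected. Their Theorem~1 concerns the two extremes of relative demand $\lambda$. The naive $\CR$ estimator becomes unbiased as $\lambda\to0$, and the naive $\LR$ estimator as $\lambda\to\infty$. At a fixed $\lambda$ both are in general biased, and a larger market does not help. We ask whether unbiased estimation is possible over the whole range of $\lambda$, and which experiment is then best. Our contributions are as follows.

\medskip\noindent\textbf{Limits of the naive estimators.}
When listings are homogeneous and the intervention raises consideration, a single threshold in $\lambda$ determines the less biased experiment type. With heterogeneous listings the better type can alternate arbitrarily often. At no $\lambda$ do the booking rates of the two arms determine the $\GTE$, so a remedy must use further data (Section~\ref{sec:naive}).

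\medskip\noindent\textbf{Unbiasedness at every market balance.}
We extend both halves of the unbiasedness theorem of \cite{li} to every $\lambda$. For each experiment type and allocation, we give an estimator with mean squared error $O(1/N)$ in all the markets of \cite{li}. The $\CR$ estimator uses applications, including rejected ones, and the $\LR$ estimator uses consideration sets. When customers are assigned by fair coins, the $\CR$ estimator is exactly unbiased in every finite market, with no condition on preferences or on the intervention (Section~\ref{sec:unbiased}).

\medskip\noindent\textbf{Optimal experiment type and allocation.}
We allow every estimator and evaluate it in the worst market. Among all choices of side and allocation, only $\CR$ with a 50--50 split attains risk of order $1/N$. This holds at every $\lambda$, even when listings are scarce. We find the exact minimax constant for this design, and the exact exponent for every other $\CR$ allocation (Sections~\ref{sec:type} and~\ref{sec:allocation}).

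\subsection{Related Work}

\noindent\textbf{Choosing the side to randomize.}
Unbiasedness in the market extremes was first shown in a dynamic model by Johari, Li, Liskovich and Weintraub \cite{jllw}. Johari and Murthy \cite{jm} recently proved finite-market bias and variance bounds for first-come, first-served booking with general preferences, and these favor randomizing the short side. Their conclusions concern the difference in means as the imbalance diverges. Their customers can substitute away from booked listings, which the model of \cite{li}, used here, does not allow.

\medskip\noindent\textbf{Reducing bias.}
Shadow prices \cite{bright} and differences in $Q$-values \cite{farias} correct for interference to first order in other models. Chawla and Syrgkanis \cite{cs} address balanced markets, with an estimator for two-sided randomization that reduces the bias but does not eliminate it. Exactly unbiased estimators exist under low-order interference on a known network \cite{snipe}, while arbitrary interference rules out consistency \cite{basse}. Here the network of competing customers is unknown and may have unbounded degree.

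\medskip\noindent\textbf{Estimating the unseen.}
Our $\CR$ estimator applies the alternating weights of Goodman \cite{goodman} and Good and Toulmin \cite{gt}, who estimated the number of classes in a population from a sample. The weights are theirs, and related ones are used for sampled graphs \cite{kw}. Polyanskiy and Wu \cite{pw} found the minimax rate of the class-counting problem, and Theorem~\ref{thm:allocation} is a reduction to their result. Our lower bound for $\LR$ follows their strategy of building a two-point test by complex analysis, but requires a different construction. To our knowledge, the application to marketplace experiments, the constant $V(\lambda)$, and the separation between $\CR$ and $\LR$ are new.

\section{Model}

We use the model of \cite{li}, allowing each participant to have a type of their own.

\medskip\noindent\textbf{Listings and customers.}
There are $N$ listings and $M$ customers. A \emph{market} is a pair of matrices $p^0,p^1\in[0,1]^{M\times N}$, the consideration probabilities under control and under treatment. In asymptotic statements, $N\to\infty$ and $M/N\to\lambda\in(0,\infty)$.

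\medskip\noindent\textbf{Booking procedure.}
In condition $z\in\{0,1\}$, customer $c$ puts listing $l$ in a consideration set $S_c$ with probability $p^z_{cl}$, independently over pairs. If $S_c$ is nonempty, $c$ applies to a uniformly random member of it. Each listing with applicants accepts one of them uniformly at random. Since $1/(d+1)=\int_0^1(1-t)^d\,dt$, the probability that $c$ applies to $l$ is
\begin{equation}\label{eq:q}
q^z_{cl}=p^z_{cl}\int_0^1\prod_{j\ne l}(1-tp^z_{cj})\,dt .
\end{equation}

\noindent\textbf{Classes of markets.}
A market has \emph{rates bounded by $\kappa$} if $p^z_{cl}\le\kappa/N$ for all $c,l,z$. The markets of \cite{li}, which we call \emph{finite-type}, are a special case. They have finitely many customer types $\gamma$ and listing types $\theta$, with positive limiting proportions $\sigma_\gamma$ and $\tau_\theta$. The probabilities depend only on types, with $Np^0\to\phi(\gamma,\theta)$ and $Np^1\to\tilde\phi(\gamma,\theta)$.

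\section{Experimental Designs}

\noindent\textbf{Global treatment effect.}
Let $Q^z$ be the number of bookings when every pair is in condition $z$. The estimand is
\[
\GTE=\frac{\E Q^1-\E Q^0}{N}=\frac1N\sum_l(e^0_l-e^1_l),\qquad e^z_l=\prod_c(1-q^z_{cl}).
\]

\noindent\textbf{Designs.}
A \emph{design} is a random matrix $Z\in\{0,1\}^{M\times N}$, drawn independently of customer behavior from a law that does not depend on the market. The pair $(c,l)$ is put in condition $Z_{cl}$. For $a\in(0,1)$, the design $\CR(a)$ treats a uniformly random set of $\lfloor aM\rfloor$ customers, so that $Z_{cl}=Z_c$. The design $\LR(a)$ treats a uniformly random set of $\lfloor aN\rfloor$ listings, so that $Z_{cl}=Z_l$. We write $a_z$ for the fraction of the randomized side that is in arm $z$.

\medskip\noindent\textbf{Data and risk.}
The \emph{log} of an experiment consists of $Z$, the consideration sets, the applications and the acceptances. Types and consideration probabilities are not observed. An estimator is a possibly randomized function of the log. The minimax risk of a design $\mathsf D$ is
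\[
R(\mathsf D)=\inf_{\widehat G}\ \sup_{p^0,p^1}\ \E(\widehat G-\GTE)^2 ,
\]
where the supremum is over all markets with $M$ customers and $N$ listings.

\section{Bias of the Naive Estimators}\label{sec:naive}

In a finite-type market, let $B_\CR$ and $B_\LR$ be the limiting biases of the difference-in-means estimators of \cite{li}, with allocations $a_C$ and $a_L$. All proofs are in Appendix~\ref{app}.

\begin{proposition}\label{prop:naive}
Fix $a_C,a_L\in(0,1)$.
\begin{enumerate}
\item Suppose there is one listing type and $0<\phi\le\tilde\phi$, with $\phi\ne\tilde\phi$. Then both biases are positive, and there is $\lambda^*\in(0,\infty)$ such that $B_\CR<B_\LR$ for $\lambda<\lambda^*$ and $B_\CR>B_\LR$ for $\lambda>\lambda^*$. The ratio of $B_\LR$ to the limiting $\GTE$ tends to infinity as $\lambda\to\infty$.
\item For every $k$ there is a market with one customer type and $\tilde\phi=2\phi$ in which both biases are positive, and each of $B_\CR-B_\LR$ and $\partial B_\LR/\partial a_L$ changes sign at least $k$ times as $\lambda$ varies.
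\item For every $\lambda$ and either design, there are two finite-type markets with the same limiting booking rate in each arm but different limiting $\GTE$.
\end{enumerate}
\end{proposition}

By part (a), the vanishing of $B_\LR$ as $\lambda\to\infty$ gives no relative accuracy, because the $\GTE$ vanishes faster. Part (b) disproves the conjecture, made after Theorem~3 of \cite{li}, that one cutoff in $\lambda$ governs how $B_\LR$ depends on the allocation in heterogeneous markets. Part (c) is the reason we turn to the log.

\section{Unbiased $\CR$ and $\LR$ Estimators}\label{sec:unbiased}

\subsection{Markets with bounded rates}

We estimate the fraction of listings that would stay unbooked in each global condition. In a $\CR$ experiment, let $K^z_l$ be the number of arm-$z$ customers who apply to $l$, and set
\[
\hat e^z=\frac1N\sum_l(1-1/a_z)^{K^z_l}.
\]
In an $\LR$ experiment, let $I_z$ be the set of arm-$z$ listings, and set
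\[
\hat e^z=\frac1{|I_z|}\sum_{l\in I_z}\ \prod_{c:\,l\in S_c}\left(1-\int_0^1(1-t/a_z)^{|S_c\cap I_z|-1}\,dt\right).
\]
In both cases the estimator is $\widehat G=\hat e^0-\hat e^1$. The $\CR$ formula corrects for the applicants that a listing would gain in a full launch. The $\LR$ formula corrects for the competitors that it would face.

\begin{theorem}[Unbiasedness at every market balance]\label{thm:all}
Fix $\lambda,\kappa\in(0,\infty)$ and $a\in(0,1)$. Under either $\CR(a)$ or $\LR(a)$,
\[
\E(\widehat G-\GTE)^2=O(1/N),
\]
uniformly over markets with rates bounded by $\kappa$. In particular, both estimators have zero asymptotic bias in every finite-type market, for every intervention.
\end{theorem}

\subsection{Arbitrary markets}

When $a_0=a_1=1/2$, the $\CR$ estimator becomes the \emph{parity estimator}
\[
\Gpar=\frac2N\Big(\#\{l:K^1_l\text{ is odd}\}-\#\{l:K^0_l\text{ is odd}\}\Big).
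\]
To see why it works, suppose customers are assigned by fair coins, and consider those who would apply to $l$ under global treatment. If there are none, then $K_l^1=0$. Otherwise $K^1_l$ is odd with probability exactly $1/2$, however many there are. So the listings with $K^1_l$ odd form a random half of the listings that would be booked in a full launch.

Define
\begin{equation}\label{eq:V}
V(\lambda)=\begin{cases}
16\lambda/9,&0<\lambda\le9/5,\\
4-(3-\lambda)^2/\lambda,&9/5\le\lambda\le3,\\
4,&\lambda\ge3.
\end{cases}
\end{equation}

\begin{theorem}[Parity estimator]\label{thm:parity}
There is an absolute constant $C$ such that the following hold in every market.
\begin{enumerate}
\item If customers are assigned by independent fair coins, then
\[
\E\Gpar=\GTE\quad\text{and}\quad\Var\Gpar\le4\min(M,N)/N^2 .
\]
\item Under $\CR(1/2)$, we have $|\E\Gpar-\GTE|\le C/N$ and
\[
\big(\E(\Gpar-\GTE)^2\big)^{1/2}\le\sqrt{V(M/N)/N}+C/N .
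\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses only three properties of the model. Customers choose independently, each applies to at most one listing, and a listing is booked exactly when it has an applicant. The theorem therefore holds for any choice rule, and for any rule by which a listing selects among its applicants.
\end{remark}

\section{Optimizing experiments: Experiment type}\label{sec:type}

We next show that the bound in Theorem~\ref{thm:parity}(b) cannot be improved, even by an estimator that uses the whole log, and that listing randomization cannot match it.

\begin{theorem}[Minimax experiment]\label{thm:minimax}
Fix $\lambda\in(0,\infty)$.
\begin{enumerate}
\item $N\,R(\CR(1/2))\to V(\lambda)$.
\item There is an absolute constant $\varepsilon>0$ such that, for every $a\in(0,1)$, we have $R(\LR(a))\ge N^{-1+\varepsilon}$ for all large $N$.
\item Every design $\mathsf D$ satisfies $R(\mathsf D)\ge n^2/\big(N^2(1+\sqrt n)^2\big)$, where $n=\min(M,N)$.
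\end{enumerate}
\end{theorem}

By (a) and (c), no design improves asymptotically on the parity estimator by more than the factor $V(\lambda)/\min(\lambda,1)$. This factor is $16/9$ for $\lambda\le1$ and never exceeds $4$.

The two sides differ because a customer applies to one listing but may consider many. Under $\CR$, different listings have disjoint sets of potential applicants, so their errors are nearly orthogonal. Under $\LR$, many customers may consider the same small group of listings. Bookings then depend on the size of the group in a way that cannot be stably extrapolated from one arm. Such concentration is necessary for (b), since Theorem~\ref{thm:all} gives $\LR$ the rate $1/N$ when rates are bounded.

\section{Optimizing experiments: Treatment allocation}\label{sec:allocation}

For the naive $\CR$ estimator, an extreme allocation can reduce bias \cite[Theorem~2]{li}. For the best estimator, any fixed departure from an even split worsens the worst-case rate.

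\begin{theorem}[Cost of an uneven split]\label{thm:allocation}
For every $\lambda\in(0,\infty)$ and $a\in(0,1)$,
\[
R(\CR(a))=N^{-\rho(a)+o(1)},\qquad\rho(a)=\frac{\min(a,1-a)}{\max(a,1-a)} .
\]
\end{theorem}

Together, Theorems~\ref{thm:minimax} and~\ref{thm:allocation} show that $\CR(1/2)$ is the only design of the form $\CR(a)$ or $\LR(a)$ with minimax risk $O(1/N)$.

\section{Discussion and Future Work}

In this model, a platform that records rejected applications need not choose its experiment according to market balance. It can split customers evenly and use the parity estimator. The optimality of this choice is a worst-case statement. In a particular market, or when types are observed, another estimator may have smaller error.

Three questions remain open. First, we do not know the minimax exponent for $\LR$. Our $\varepsilon$ is extremely small, so Theorem~\ref{thm:minimax}(b) separates the rates without indicating the size of the gap in practice. Second, we do not know whether a design that randomizes both sides can improve on the constant $V(\lambda)$, within the factor allowed by Theorem~\ref{thm:minimax}(c). Third, our proofs do not cover customers who substitute to other listings, as in \cite{jllw,jm}.

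\appendix
\section{Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:naive}}

Let $F(t)=(1-e^{-t})/t$, which is strictly decreasing. Put $u_\gamma=\sum_\theta\tau_\theta\phi(\gamma,\theta)$, define $\tilde u_\gamma$ likewise, and let $\bar u_\gamma=a_L\tilde u_\gamma+(1-a_L)u_\gamma$. Set
\[
x_\theta=\sum_\gamma\sigma_\gamma\phi(\gamma,\theta)F(u_\gamma),\qquad
y_\theta=\sum_\gamma\sigma_\gamma\tilde\phi(\gamma,\theta)F(\tilde u_\gamma),\qquad
m_\theta=a_Cy_\theta+(1-a_C)x_\theta .
\]
Define $x'_\theta$ and $y'_\theta$ by using $F(\bar u_\gamma)$ in the first two sums. By \cite[Corollary~2 and Proposition~1]{li}, the limits of the $\GTE$ and of the expected naive $\CR$ and $\LR$ estimators are, respectively,
\begin{equation}\label{eq:limits}
\sum_\theta\tau_\theta(e^{-\lambda x_\theta}-e^{-\lambda y_\theta}),\qquad
\sum_\theta\tau_\theta\lambda(y_\theta-x_\theta)F(\lambda m_\theta),\qquad
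\sum_\theta\tau_\theta(e^{-\lambda x'_\theta}-e^{-\lambda y'_\theta}).
\end{equation}

(a) Here $0<x'<x<m<y<y'$. This gives $B_\LR>0$, and shows that the relative $\LR$ bias grows like $e^{\lambda(x-x')}$. Also $B_\CR>0$, because $yF(\lambda m)>yF(\lambda y)$ and $xF(\lambda m)<xF(\lambda x)$. The difference is
\[
D(\lambda)=B_\CR-B_\LR=\frac{y-x}{m}-e^{-\lambda x'}-\frac{y-x}{m}e^{-\lambda m}+e^{-\lambda y'} .
\]
Its coefficients, ordered by exponent, change sign twice. By Descartes' rule for exponential sums, $D$ has at most two real zeros. We have $D(0)=0$, $D'(0)=(y-x)-(y'-x')<0$ and $D(\infty)>0$. Hence $D$ has exactly one positive zero, where it changes sign.

(b) Start from the homogeneous market with $\phi=1$ and $\tilde\phi=2$. With $f=F(1+a_L)$,
\[
\partial B_\LR/\partial a_L=\lambda F'(1+a_L)\big(2e^{-2\lambda f}-e^{-\lambda f}\big).
\]
Let $H(\lambda)$ be either this function or $D$. Then $H$ is bounded, tends to $0$ at $0$, and satisfies $H(\lambda_-)<0<H(\lambda_+)$ for some $\lambda_-<\lambda_+$.

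Now take listing types $\theta=1,\dots,k$ with $\phi(\theta)=b_\theta$ and $\tilde\phi(\theta)=2b_\theta$. Choose $\tau_\theta\propto\eta^{-\theta}$ and $b_\theta\propto\delta^\theta$, normalized so that $\sum\tau_\theta=\sum\tau_\theta b_\theta=1$. By \eqref{eq:limits}, both biases remain positive and $H(\lambda)$ is replaced by $\sum_\theta\tau_\theta H(\lambda b_\theta)$. At $\lambda=\lambda_\pm/b_\theta$, the types below $\theta$ contribute $O(\eta)\tau_\theta$, and the contribution of the types above $\theta$ tends to $0$ as $\delta\to0$. Choosing $\eta$ small and then $\delta$ small gives a sign change in each of the $k$ disjoint intervals $[\lambda_-/b_\theta,\lambda_+/b_\theta]$.

(c) Take $\phi=0$, so the control arm has no bookings, and let $a$ be the allocation. Fix a small $b>0$. By strict concavity, $h(r)=r\big(1-(1-b/r)^{1/a}\big)$ takes different values at $r=1/2$ and $r=1$.

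For $\CR$, let identical customers consider only a fraction $r$ of the listings, applying with limiting probability $v$ when treated. Choose $v$ so that the number of treated bookings divided by $N$, whose limit is $r(1-e^{-\lambda av/r})$, tends to $b$. The limiting $\GTE$ is then $h(r)$.

For $\LR$, let a fraction $r$ of the customers consider all listings at rate $\tilde\phi$, where $r(1-e^{-a\tilde\phi})=b$, and let the others consider none. Treated listings are booked at the limiting rate $1-e^{-\lambda b/a}$, while the limiting $\GTE$ is $1-e^{-\lambda h(r)}$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

Fix an arm $z$ and drop it from superscripts. Implied constants depend only on $\kappa,\lambda,a$. Both estimators have the form
\[
\hat e=\frac1{|I|}\sum_{l\in I}U_l,\qquad U_l=\prod_c(1-W_{cl}).
\]
For $\CR$, the set $I$ contains all listings and $W_{cl}=\one\{Z_c=z,\ c\text{ applies to }l\}/a_z$. For $\LR$, we have $I=I_z$ and $W_{cl}=\one\{l\in S_c\}\int_0^1(1-t/a_z)^{|S_c\cap I|-1}dt$.

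\emph{Variance given $Z$.} Given $Z$, the rows $(W_{cl})_l$ are independent. For distinct $l,l'\in I$,
\[
\E[\,|W_{cl}|+W_{cl}^2\mid Z]=O(N^{-1}),\qquad\E[\,|W_{cl}W_{cl'}|\mid Z]=O(N^{-2}).
\]
For $\CR$ this is immediate. For $\LR$, use $|W_{cl}|\le\one\{l\in S_c\}a_z^{-|S_c|}$, together with $\prod_j\E[b^{\one\{j\in S_c\}}\mid Z]\le e^{\kappa b}$ for $b\ge1$.

It follows that $\E[U_l^2\mid Z]=O(1)$. Moreover, $\E[U_lU_{l'}\mid Z]$ and $\E[U_l\mid Z]\,\E[U_{l'}\mid Z]$ are products of $M$ factors $1+O(N^{-1})$, and corresponding factors differ by $O(N^{-2})$. The conditional covariances are thus $O(1/N)$, and $\Var(\hat e\mid Z)=O(1/N)$.

\emph{Mean given $Z$.} Let $w_{cl}=\E[W_{cl}\mid Z]$. A product of $O(N)$ factors $1-v_i$ with $v_i=O(1/N)$ equals $\exp(-\sum v_i)+O(1/N)$. Therefore
\begin{equation}\label{eq:mean}
\big|\E[U_l\mid Z]-e_l\big|=O\Big(\Big|\sum_c(w_{cl}-q_{cl})\Big|+\frac1N\Big).
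\end{equation}
For a unit $i$ on the randomized side, put $\epsilon_i=\one\{Z_i=z\}/a_z-1$. The variance formula for sampling without replacement gives $\|\sum_i\epsilon_iv_i\|_2=O(N^{-1/2})$ for any fixed numbers $v_i=O(1/N)$.

For $\CR$, the sum in \eqref{eq:mean} equals $\sum_c\epsilon_cq_{cl}$, which has this form. For $\LR$ and $l\in I$,
\[
w_{cl}=p_{cl}\int_0^1\prod_{j\ne l}\big(1-t(1+\epsilon_j)p_{cj}\big)\,dt .
\]
Comparing with \eqref{eq:q} gives $|w_{cl}-q_{cl}|=O(N^{-1})\big(|\sum_j\epsilon_jp_{cj}|+N^{-1}\big)$, a bound that does not depend on $l$.

In both cases, Minkowski's inequality shows that $\E[\hat e\mid Z]$ is within $O(N^{-1/2})$ of $|I|^{-1}\sum_{l\in I}e_l$ in $L^2$. For $\LR$, this average differs from $N^{-1}\sum_le_l$ by $N^{-1}\sum_l\epsilon_le_l$, which is also $O(N^{-1/2})$ in $L^2$. Combining the two arms proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:parity}}

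Let $X^z_c$ be the listing, if any, to which $c$ would apply in condition $z$. Only one of $X_c^0,X_c^1$ is ever used, so we may take all these variables to be independent of each other and of $Z$. Let $\cA^z$ be the family of nonempty sets of the form $\{c:X^z_c=l\}$. Its members are disjoint, and $Q^z=|\cA^z|$.

Put $\chi_A=\prod_{c\in A}(2Z_c-1)$. If $A$ is the set of potential applicants to $l$ in condition $z$, then $(-1)^{K_l^z}=(-1)^{z|A|}\chi_A$. Hence
\begin{equation}\label{eq:walsh}
N\Gpar=Q^1-Q^0+\xi,\qquad\xi=\sum_Aw_A\chi_A,\qquad w_A=\one\{A\in\cA^0\}-(-1)^{|A|}\one\{A\in\cA^1\}.
\end{equation}

\emph{Counting applicant sets.} Let $Nx_1$, $Nx_2$ and $Nx_3$ be the expected numbers of members of $\cA^z$ of size $1$, of size $2$, and of size at least $3$, averaged over $z$. Then
\begin{equation}\label{eq:constraints}
x_1+x_2+x_3\le1,\qquad x_1+2x_2+3x_3\le M/N .
\end{equation}
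Let $\pi^z_c=\P(\{c\}\in\cA^z)$. Deleting customer $c$ lowers $Q^z$ by $\one\{\{c\}\in\cA^z\}$. The Efron--Stein inequality \cite{es} therefore gives
\[
\Var Q^z\le\sum_c\E\Var(Q^z\mid X^z_{-c})\le\sum_c\pi^z_c(1-\pi^z_c).
\]
For each customer,
\[
\sum_z\pi^z_c(1-\pi^z_c)+\E w_{\{c\}}^2=2(\pi^0_c+\pi^1_c)-(\pi^0_c-\pi^1_c)^2\le2(\pi^0_c+\pi^1_c).
\]
Also, $w_A^2$ is at most $\sum_z\one\{A\in\cA^z\}$ when $|A|=2$, and at most twice this sum in general. Summing these bounds,
\begin{equation}\label{eq:budget}
\Var(Q^1-Q^0)+\E\sum_Aw_A^2\le N(4x_1+2x_2+4x_3).
\end{equation}

(a) Under fair coins, the $\chi_A$ with $A\neq\emptyset$ are orthonormal and have mean zero. So $\Gpar$ is unbiased, and $N^2\Var\Gpar$ equals the left side of \eqref{eq:budget}. By \eqref{eq:constraints}, this is at most $4\min(M,N)$.

(b) All implied constants are now absolute, and we may assume that $M$ is large. We may also assume that $M$ is even. Otherwise, delete a uniformly random control customer. Given who is deleted, the design on the others is balanced. The deletion changes $N\Gpar$ and $N\,\GTE$ by $O(1)$, and $V$ is nondecreasing.

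Write $\beta_j=\E\chi_A$ for $|A|=j$. Then $\sum_j\binom Mj\beta_jt^j=(1-t^2)^{M/2}$. So $\beta_j=0$ for odd $j$, and
\[
\beta_{2i}=(-1)^i\prod_{r=1}^i\frac{2r-1}{M-2r+1}.
\]
In particular, $\beta_2=-1/(M-1)$, $|\beta_{M-2}|=1/(M-1)$, and $\beta_j=O(M^{-2})$ for $4\le j\le M-4$.

Each customer lies in at most two members of $\cA^0\cup\cA^1$. There are thus at most $2M$ members, and $O(1)$ of them have size at least $M/2-1$. It follows that $\E[\xi\mid X]=O(1)$, which proves the bound on the bias.

Next, $\E[\xi^2\mid X]=\sum_{A,B}w_Aw_B\beta_{|A\triangle B|}$. The pairs with $A\ne B$ fall into four groups.
\begin{itemize}
\item Pairs of singletons contribute $-(\sum_cw_{\{c\}})^2/M+O(1)$.
\item There are $O(1)$ pairs with $|A\triangle B|=M$.
\item In any other pair with $|A\triangle B|\in\{2,M-2\}$, the sets intersect or one has size at least $M/2-1$. There are $O(M)$ such pairs, each contributing $O(1/M)$.
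\item The remaining $O(M^2)$ pairs each contribute $O(M^{-2})$.
\end{itemize}
Therefore
\begin{equation}\label{eq:second}
\E[\xi^2\mid X]=\sum_Aw_A^2-\frac1M\Big(\sum_cw_{\{c\}}\Big)^2+O(1).
\end{equation}
Since $\E\sum_cw_{\{c\}}=2Nx_1$, Jensen's inequality and \eqref{eq:budget} give, with $\lambda=M/N$,
\[
\Var(Q^1-Q^0)+\E\xi^2\le N(4x_1+2x_2+4x_3-4x_1^2/\lambda)+O(1).
\]
Replacing $(x_2,x_3)$ by $(0,x_3+x_2/2)$ preserves both the right side and \eqref{eq:constraints}. The bracket is therefore at most
\begin{equation}\label{eq:max}
\max\{4(x+y)-4x^2/\lambda:\ x,y\ge0,\ x+y\le1,\ x+3y\le\lambda\}=V(\lambda).
\end{equation}
To evaluate this maximum, take $y=\min\{1-x,(\lambda-x)/3\}$. The resulting concave function of $x$ is largest at $x=\max\{0,\min\{\lambda/3,(3-\lambda)/2\}\}$, which gives \eqref{eq:V}.

Finally, $\xi-\E[\xi\mid X]$ is orthogonal to every function of $X$, and $\E[\xi\mid X]=O(1)$. So \eqref{eq:walsh} yields $N\|\Gpar-\GTE\|_2\le\sqrt{NV(M/N)}+O(1)$. \qed

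\subsection{Tools for the lower bounds}

We bound the worst-case risk from below by the average risk over a random market. Participants who are not mentioned are \emph{inactive}, meaning that all their consideration probabilities are zero. Customers and listings are always relabeled by independent uniform permutations. The designs $\CR(a)$ and $\LR(a)$ are exchangeable, so the relabeling may equivalently be done after the experiment.

Our random markets fit within $M$ customers and $N$ listings with probability $1-o(1)$. Otherwise we use an arbitrary market, which does not affect the arguments below.

\begin{lemma}\label{lem:coins}
Fix $a,\delta\in(0,1)$ and $C<\infty$. Treat a uniformly random set of $m$ out of $T$ units, where $|m-aT|\le C\sqrt T$, and fix $n\le T^{1-\delta}$ of the units. As $T\to\infty$, the law of their assignments has density $1+o(1)$ with respect to independent $\mathrm{Bernoulli}(a)$ assignments. This holds uniformly outside an event of Bernoulli probability at most $2\exp(-T^{\delta/2})$. In particular, the total variation distance tends to zero.
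\end{lemma}

\begin{proof}
At a pattern with $k$ treated units, the density is
\[
\P(\Bin(T-n,a)=m-k)\,/\,\P(\Bin(T,a)=m).
\]
By the de Moivre--Laplace local limit theorem, this tends to $1$ uniformly over $|k-an|\le T^{1/2-\delta/4}$. Hoeffding's inequality bounds the probability of the other patterns.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}(a)}

The upper bound is Theorem~\ref{thm:parity}(b). For the lower bound, we build a market on which the parity estimator has nearly maximal variance. We then add a small random part that hides its error from every estimator.

\emph{The main part.} Fix $x,y>0$ with $x+y<1$ and $x+3y<\lambda$. Give $\lfloor xN\rfloor$ listings one customer each, and give $\lfloor yN\rfloor$ listings three customers each. In both conditions, each of these customers considers their own listing with probability one, and no other listing. This part contributes nothing to the $\GTE$.

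\emph{The masking part.} Let $J=\{0,1,2,3\}^2\setminus\{(0,0)\}$. For $g=(g_0,g_1)\in J$, a \emph{$g$-listing} has $g_0+g_1$ customers of its own, of whom $g_z$ consider it with probability one in condition $z$ and never in the other condition. For $g,h\in J$, put
\[
P_{hg}=\P(\Bin(g_0,1/2)=h_0)\,\P(\Bin(g_1,1/2)=h_1).
\]
This matrix is triangular with positive diagonal, so it is invertible. Fix a cube centered at $P\one$, with side $\eta>0$, whose preimage under $P$ lies in $(0,2)^J$. Draw $\nu$ uniformly from the cube and let $n=N^{2/3}$. Given $\nu$, add independent Poisson numbers of $g$-listings, with means $n(P^{-1}\nu)_g$.

\emph{Reduction to counts.} For $h\in J$, let $Y_h$ be the number of listings with $(K^0_l,K^1_l)=h$. Write $Y=Y'+U$, where $Y'$ counts the main part and $U$ the masking part. Any two application patterns with the same $Y$ differ by a relabeling. Given $Y$, the log is therefore independent of $Y'$ and of the $\GTE$. So any estimator can be written as $N\widehat G=f(Y,\omega)$, with independent randomness $\omega$. For the parity estimator, $N\Gpar=\ell(Y)$ with $\ell$ a fixed linear function.

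\emph{Fluctuations of the main part.} Swapping the assignments of two customers changes each $Y'_h$ by at most $2$. Azuma's inequality, applied by revealing the assignments one at a time, gives
\[
\P(|Y'_h-\E Y'_h|\ge t)\le2e^{-t^2/(8M)} .
\]
Let $\xi_N=\ell(Y')/\sqrt N$. Apply \eqref{eq:walsh} and \eqref{eq:second} to the main part, where every nonzero $w_A$ equals $2$. (For odd $M$, delete one customer as before.) We obtain
\[
\E\xi_N\to0,\qquad\Var\xi_N\to v:=4(x+y)-4x^2/\lambda .
\]
The tail bound shows that $\xi_N^2$ is uniformly integrable.

\emph{The mask hides these fluctuations.} There are $T\asymp N$ customers outside the main part. Given the main assignments, $T/2+O_P(\sqrt N)$ of them are treated. By Lemma~\ref{lem:coins}, at a cost of $o(1)$ in total variation, we may assign the masking customers by fair coins independent of everything else. Then $U$ is independent of $Y'$. Given the market, $\ell(U)$ is a sum of $O_P(n)$ independent bounded terms with total mean $N\,\GTE$. Thus
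\begin{equation}\label{eq:mask}
N\,\GTE=\ell(U)+o_P(\sqrt N).
\end{equation}

By Poisson thinning, the $U_h$ are independent, and each is Poisson with a mean that is uniform on an interval $[\alpha,\alpha+\eta n]$. Writing $\varpi_\mu$ for the Poisson mass function, we have $\partial_\mu\varpi_\mu(k)=\varpi_\mu(k-1)-\varpi_\mu(k)$. Hence
\[
\P(U_h=k-1)-\P(U_h=k)=\frac{\varpi_{\alpha+\eta n}(k)-\varpi_\alpha(k)}{\eta n}.
\]
Shifting $U$ by an integer vector $d$ therefore changes its law by at most $\|d\|_1/(\eta n)$ in total variation.

Let $y_N$ be an integer vector nearest to $\E Y'$. Since $Y'-y_N=O_P(\sqrt N)=o_P(n)$, the law of $(Y',Y)$ is within $o(1)$ in total variation of the law of $(Y',y_N+U)$. The latter is a product law.

\emph{Conclusion.} Put $\zeta_N=(f(Y,\omega)-\ell(Y))/\sqrt N$. By \eqref{eq:mask},
\[
\sqrt N(\widehat G-\GTE)=\zeta_N+\xi_N+o_P(1).
\]
Consider any subsequence along which $N\,\E(\widehat G-\GTE)^2$ has a finite limit. Then $(\zeta_N,\xi_N)$ is tight, so along a further subsequence it converges in law to some $(\zeta,\xi)$. By the preceding steps, $\zeta$ and $\xi$ are independent and $\Var\xi=v$. By Fatou's lemma, the limiting risk is at least $\E(\zeta+\xi)^2\ge v$. Taking the supremum over $x,y$ and using \eqref{eq:max} completes the proof. \qed

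\subsection{Proof of Theorem~\ref{thm:minimax}(b)}

Let $L$ be a large integer and $n=40L^2$. A \emph{block of size $s$} has $s$ listings and $n$ customers. Within the block, $p^1_{cl}=1-e^{-1/L}$, and all other consideration probabilities of its members are zero. Under global treatment, the expected number of bookings in the block is
\[
f(s)=s\big(1-(1-g(s))^n\big),\qquad g(s)=\frac{1-e^{-s/L}}s=\int_0^{1/L}e^{-su}\,du .
\]
Let $d_{k,s}=(-1)^{k-s}\binom ks$, and let $\Delta_k=\sum_sd_{k,s}f(s)$ be the $k$th finite difference of $f$ at $0$. Note that $f(0)=0$ and $0\le f(s)\le s$ for integers $s\ge0$. The key fact is that some finite difference of moderate order is nevertheless exponentially large.

\begin{lemma}\label{lem:diff}
Let $C_0=e^{80}$. For all large $L$, there is $1\le k<C_0L$ with $|\Delta_k|\ge e^L$.
\end{lemma}

\begin{proof}
We have $f(s)=(1-e^{-s/L})\sum_{i<n}(1-g(s))^i$. So $f$ is entire, and $f(s)=\int e^{-su}\mu(du)$ for a finite signed measure $\mu$ with compact support in $[0,\infty)$. The norm $\int e^{Lu}d|\mu|$ is submultiplicative under convolution, which gives
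\[
\int e^{Lu}\,d|\mu|\le(1+e)\,n\Big(1+\frac{e-1}L\Big)^n\le4ne^{80L}.
\]
Now $\Delta_k=\int(e^{-u}-1)^k\mu(du)$, and $t^L(1-t)^k\le(L/k)^L$ for $t\in[0,1]$. Taking $t=e^{-u}$, we get
\begin{equation}\label{eq:tail}
|\Delta_k|\le4n\qquad\text{for }k\ge C_0L .
\end{equation}

The binomial series $e^{-su}=\sum_k\binom sk(e^{-u}-1)^k$ converges uniformly on the support of $\mu$. Hence $f(s)=\sum_{k\ge1}\binom sk\Delta_k$ for every complex $s$. We evaluate this at $s_0=1+iy$, where $y=3\pi L/2$.

On one hand, $\prod_{j\ge1}(1+y^2/j^2)=\sinh(\pi y)/(\pi y)\le e^{\pi y}$. So for $k\ge2$,
\[
\left|\binom{s_0}k\right|=\frac{|s_0|\,y}{k(k-1)}\prod_{j=1}^{k-2}\sqrt{1+y^2/j^2}\le\frac{|s_0|\,y\,e^{\pi y/2}}{k(k-1)} .
\]
Therefore $\sum_{k\ge1}|\binom{s_0}k|\le\exp\big((3\pi^2/4+o(1))L\big)$.

On the other hand,
\[
Lg(s_0)\to\frac{1-e^{-3\pi i/2}}{3\pi i/2}=-\frac2{3\pi}(1+i),
\]
so $|f(s_0)|=\exp\big((80/(3\pi)+o(1))L\big)$.

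Since $80/(3\pi)>8.48$ and $3\pi^2/4<7.41$, some $k\ge1$ has $|\Delta_k|\ge e^L$ once $L$ is large. As $e^L>4n$, the bound \eqref{eq:tail} forces $k<C_0L$.
\end{proof}

We now prove the lower bound. By exchanging the arms, we may assume $a\le1/2$; the resulting change in rounding is covered by Lemma~\ref{lem:coins}. Set
\[
\delta=\frac1{8C_0},\qquad L=\lfloor2\delta\ln N\rfloor,\qquad m=N^{1-\delta}.
\]
Take $k$ from Lemma~\ref{lem:diff}, and let $t=\sqrt{m/(8k)}$. Since $k\le\frac14\ln N$, we have $4^k\le m$, and so $t2^k\le m$.

Under prior $i\in\{0,1\}$, the numbers of blocks of sizes $s=1,\dots,2k$ are independent Poisson variables with means $m+i\,t\,d_{k,s}\in[0,2m]$. With probability $1-o(1)$, at most $N^{1-\delta/2}$ participants are active.

\emph{The targets are separated.} The two prior means of $N\,\GTE$ differ by $\Lambda=t|\Delta_k|$, and $\Lambda^2\ge me^{2L}/(8k)$. Both prior variances are at most $16mk^3=o(\Lambda^2)$.

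\emph{The logs are hard to distinguish.} For $j\ge1$, let $U_j$ be the number of blocks with exactly $j$ treated listings. Control listings are never considered, and the labels are random. Given $U$, the log therefore has the same law under both priors. By Lemma~\ref{lem:coins}, we may assign the active listings by independent coins, at a cost of $o(1)$ in total variation. The counts for $a<1/2$ can be generated from those for $a=1/2$ by further thinning, so it suffices to consider $a=1/2$.

Under prior $i$, the $U_j$ are then independent Poisson variables, say with means $\nu^i_j$. The identity $\sum_sd_{k,s}\big(\frac{1+r}2\big)^s=2^{-k}(r-1)^k$ shows that
\[
\nu^1_j-\nu^0_j=t\,2^{-k}d_{k,j}.
\]
For $j\le k$, the blocks of size $2j$ alone give $\nu^0_j\ge m\binom{2j}j4^{-j}\ge m/(2k)$. Hence
\[
\sum_j\frac{(\nu^1_j-\nu^0_j)^2}{\nu^0_j}\le\frac{2kt^2}m=\frac14 .
\]
The $\chi^2$ divergence between the two laws of $U$ is thus at most $e^{1/4}-1$. For large $N$, the two laws of the log are within $1/3$ in total variation.

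\emph{Conclusion.} Given an estimator, consider the test that selects the prior whose mean is nearer to $N\widehat G$. Under one of the priors, it errs with probability at least $1/3$. By Chebyshev's inequality, $N|\widehat G-\GTE|\ge\Lambda/4$ then holds with probability at least $1/4$, for large $N$. Thus
\[
N^2R(\LR(a))\ge\Lambda^2/64\ge N^{1+3\delta-o(1)},
\]
and we may take $\varepsilon=2\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}(c)}

Form $n$ disjoint customer--listing pairs with $p^1=\vartheta$ and $p^0=1-\vartheta$, and set all other probabilities to zero. Then $\GTE=n(2\vartheta-1)/N$. For any design, the log can be simulated from independent $\mathrm{Bernoulli}(\vartheta)$ variables $B_1,\dots,B_n$. A treated pair $i$ is considered if $B_i=1$, and a control pair if $B_i=0$. The minimax squared error for estimating $\vartheta\in[0,1]$ from these variables is $1/(4(1+\sqrt n)^2)$ \cite{hl}. Multiplying by $(2n/N)^2$ gives the claim. \qed

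\subsection{Proof of Theorem~\ref{thm:allocation}}

We use the following result of Polyanskiy and Wu \cite[Section~3.1]{pw}. Fix $b\in(0,1/2)$. An urn holds at most $n$ colored balls, and each ball is observed independently with probability $b$. Then the minimax mean squared error for estimating the number of colors is $n^{2-b/(1-b)}$, up to logarithmic factors.

The case $a=1/2$ is Theorem~\ref{thm:minimax}(a), so by symmetry we may assume $a<1/2$.

\emph{Upper bound.} Fix $b<a$ and an arm $z$. Given $X^z$, regard the customers who would apply in condition $z$ as balls, colored by their listings. The number of colors is $Q^z$. Draw $B\sim\Bin(M,b)$ and select $B$ customers uniformly from arm $z$. Except on the event that $B$ exceeds the size of the arm, which has probability $e^{-\Omega(N)}$, this produces a $\mathrm{Bernoulli}(b)$ sample of all customers.

Apply a minimax urn estimator, truncated to $[0,M]$. Since $\Var Q^z\le M/4$ by the proof of Theorem~\ref{thm:parity}, we obtain $R(\CR(a))\le N^{-b/(1-b)+o(1)}$. Now let $b\uparrow a$.

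\emph{Lower bound.} Fix a small $\delta>0$ and let $n=\lfloor N^{1-\delta}\rfloor$. Represent an urn with at most $n$ balls by a market with $p^0=0$. Each color is a listing, and each ball is a customer who, when treated, considers exactly the listing of its color. Then $N\,\GTE$ is the number of colors.

After relabeling, the log can be generated from the color counts of the treated balls. Any estimator $\widehat G$ with values in $[0,1]$ thus defines an urn estimator. By Lemma~\ref{lem:coins}, the risk of this urn estimator under $\mathrm{Bernoulli}(a)$ sampling is at most twice its risk under $\CR(a)$, plus $o(1)$. Therefore
\[
2N^2R(\CR(a))+o(1)\ge n^{2-a/(1-a)-o(1)} .
\]
Letting $\delta\downarrow0$ completes the proof. \qed

\end{document}
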